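# Subgroups and quotients of a quantum reductive group

Claude

*Autonomous unpublished manuscript*

## Introduction

Two theorems of Chevalley [C] tie reductive groups to root data: every root datum comes from a group, and the surjective homomorphisms between such groups can be read off from the root data. In [L2], Lusztig attaches a Hopf algebra $\mathbf O_A$ to a root datum and a commutative ring $A$ with a unit $v$, and recovers the first theorem when $v=1$.

For other $v$, the Hopf algebra $\mathbf O_A$ is the coordinate ring of a quantum group. Its Hopf subalgebras play the role of quotient groups, and its Hopf ideals play the role of closed subgroups. In this paper we classify both when $A=k$ is a field of any characteristic. Let $X$ be the weight lattice, let $i$, $i'$ $(i\in I)$ be the simple coroots and roots, let $v_i=v^{i\cdot i/2}$, and let $\Phi_n$ be the $n$-th cyclotomic polynomial. We shall prove the following.

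(I) *For any $v\in k^*$, the Hopf subalgebras of $\mathbf O_k$ are in bijection with the pairs $(X',(n_i))$ such that: each $n_i$ is $1$ or $\infty$ or satisfies $\Phi_{n_i}(v_i^2)=0$; and $X'\subset X$ is a subgroup which contains the $n_ii'$ with $n_i<\infty$ and on which $i$ is divisible by $n_i$. Each of these subalgebras is the algebra $\mathbf O_k$ of a root datum, with weight lattice $X'$ and simple roots $n_ii'$.*

(II) *Assume that $v_i^4\ne1$ for all $i$, and exclude a factor $PGL_3$ with $v_i^3=1$. Then the Hopf ideals of $\mathbf O_k$ are in bijection with the triples $(I_+,I_-,\Gamma)$, where $I_+,I_-\subset I$ and $\Gamma$ is a closed subgroup scheme of an explicit ordinary algebraic group $L^\flat$ attached to $I_\pm$. If $v$ has even order, $\Gamma$ is required to contain a certain finite group and to be stable under certain sign changes. Otherwise $\Gamma$ is arbitrary.*

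The precise statements are Theorems 2.2 and 4.2.

For $v=1$, (I) is essentially Chevalley's isogeny theorem. The basic example with $v\neq1$ is Lusztig's quantum Frobenius map [L1, Ch. 35]; for small and even orders see [Le], [Ne]. The main point of (I) is that there are no other quotients.

When $k=\mathbf C$, the group is simple and simply connected, and $v$ has odd order (prime to $3$ in type $G_2$), the Hopf ideals were classified in different terms by Andruskiewitsch and García [AG], after work of Müller [Mu] in type $A$. We know of no earlier classification in general type for even orders or in positive characteristic. Invariance conditions like the one in (II) appear at $v=-1$ in [Po], [BNY].

Statement (II) fails at the excluded parameters (see 4.9), and we do not classify the subgroups there. Nor do we treat base rings other than fields.

In §1 we collect results from [L1], [L2]. In §2 we prove (I), using the big cell and the braid group action. In §3 we use the $R$-matrix, together with (I), to show that a subgroup which does not contain the generator $E_i$ lies in the corresponding parabolic subgroup. This is the main step towards (II), whose proof is completed in §4.

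## Contents

1. The Hopf algebra $\mathbf O$.
2. Hopf subalgebras.
3. Standard subgroups.
4. The group $L^\flat$.

## 1. The Hopf algebra $\mathbf O$

**1.1.** We fix a root datum $(Y,X,I,\dots)$ of finite type as in [L2, 1.1], a field $k$ and $v\in k^*$. We regard $\mathbf Z[I]$ as a subgroup of $X$ by $i\mapsto i'$. Let $2\rho\in\mathbf N[I]$ be the sum of the positive roots. Let $\ell_i\le\infty$ be the order of $v_i^2$.

The algebras $\mathbf f,\dot{\mathbf U},\hat{\mathbf U}$ and the Hopf algebra $\mathbf O$ of [L2] are taken over $k$. Thus $\hat{\mathbf U}$ is the full dual of $\mathbf O$. By a *module* we mean a finite dimensional unital $\dot{\mathbf U}$-module. Then $\mathbf O$ is the sum of the spaces $c(M)$ of matrix coefficients of the modules $M$. We have $\mathbf O=\bigoplus\mathbf O_{\lambda,\lambda'}$, where $\mathbf O_{\lambda,\lambda'}$ is paired with $1_\lambda\dot{\mathbf U}1_{\lambda'}$. We call $\lambda$ and $\lambda'$ the left and right weight.

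Write $E_i^{(n)},F_i^{(n)}$ for $\theta_i^{(n)\pm}\in\hat{\mathbf U}$. We view $\mathrm{Hom}(X,k^*)$ as a group of grouplike elements of $\hat{\mathbf U}$. It contains $K_i:\lambda\mapsto v_i^{\langle i,\lambda\rangle}$ and $K_\nu=\prod K_i^{\nu_i}$ for $\nu\in\mathbf Z[I]$. We have

$$\Delta E_i^{(n)}=\sum_{a+b=n}v_i^{ab}E_i^{(a)}K_i^b\otimes E_i^{(b)},\qquad \Delta F_i^{(n)}=\sum_{a+b=n}v_i^{-ab}F_i^{(a)}\otimes K_i^{-a}F_i^{(b)}.\tag{a}$$

More generally, $\Delta x^+=\sum x_1^+K_{|x_2|}\otimes x_2^+$ if $r(x)=\sum x_1\otimes x_2$, and there is a similar formula for $x^-$; see [L1, 3.1.5].

We have $S^2(u)=K_{2\rho}^{-1}uK_{2\rho}$. Hence $S^2$ is diagonalizable on $\mathbf O$, and $S$ is bijective on every Hopf subalgebra and every quotient Hopf algebra.

**1.2.** We shall use the following facts. They hold over $\mathbf Z[v,v^{-1}]$ and specialize to $k$.

(a) $E_i^{(a)}F_i^{(b)}1_\zeta=\sum_t\begin{bmatrix}a-b+\langle i,\zeta\rangle\\ t\end{bmatrix}_iF_i^{(b-t)}E_i^{(a-t)}1_\zeta$.

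(b) For $i\ne j$, the element $\theta_i^{(n)}\theta_j$ is a linear combination of the $\theta_i^{(s)}\theta_j\theta_i^{(n-s)}$ with $s\le-\langle i,j'\rangle$. The same holds with all products reversed. See [L1, 7.1.7].

(c) There is an invertible element $s''_i\in\hat{\mathbf U}$ which is a combination of the $F_i^{(a)}1_\lambda E_i^{(b)}$ and maps weight $\lambda$ to weight $s_i\lambda$. Conjugation by it is the braid automorphism $T''_{i,1}$. See [L2, 2.1, 2.3].

(d) There are graded subspaces $\mathbf f'_i,\mathbf f''_i$ of $\mathbf f$ such that every element of $\mathbf f$ is uniquely $\sum_a\theta_i^{(a)}x'_a$ with $x'_a\in\mathbf f'_i$, and uniquely $\sum_ax''_a\theta_i^{(a)}$ with $x''_a\in\mathbf f''_i$. For $a>0$, $r(\mathbf f'_i)$ has no component in $\mathbf f_{ai}\otimes\mathbf f$, and $r(\mathbf f''_i)$ has none in $\mathbf f\otimes\mathbf f_{ai}$. The map $T''_{i,1}$ gives an isomorphism $\mathbf f'_i\to\mathbf f''_i$ which acts on degrees by $s_i$. See [L1, 38.1.2, 38.1.6, 41.1].

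(e) For dominant $\lambda$, let $\Lambda_\lambda$ be the Weyl module with highest vector $\eta_\lambda$, and let ${}^\omega\Lambda_\lambda$ be its twist, with lowest vector $\xi_{-\lambda}$. There is a morphism ${}^\omega\Lambda_{\mu+\mu'}\to{}^\omega\Lambda_\mu\otimes{}^\omega\Lambda_{\mu'}$ respecting lowest vectors. Any element of $\mathbf O$ with a single right weight has the form $u\mapsto\phi(u(\xi_{-\mu}\otimes\eta_\lambda))$ for some $\lambda,\mu$ and some linear form $\phi$ on ${}^\omega\Lambda_\mu\otimes\Lambda_\lambda$. See [L2, 1.9, 1.13].

**1.3.** Let $\mathbf o$ be the graded dual of $\mathbf f$. For $\xi,\xi'\in\mathbf o$ and $\lambda\in X$, let $[\xi,\lambda,\xi']$ be the linear form
$$x^-1_\mu x'^+\mapsto\delta_{\lambda\mu}\,\xi(x)\xi'(x')$$
on $\dot{\mathbf U}$. Set $e^\lambda=[1,\lambda,1]$. These forms span a space $\mathcal B=\mathbf o\otimes k[X]\otimes\mathbf o$, which is an algebra under the transpose of $\Delta$. It contains $\mathbf O$ by [L2, 1.8]; compare [L2, 3.7] and [Jo]. For homogeneous $\xi,\xi'$ we have, up to powers of $v$,

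$$e^\mu[\xi,\lambda,\xi']=[\xi,\lambda+\mu,\xi']=[\xi,\lambda,1][1,\mu,\xi'].\tag{a}$$

For dominant $\lambda$, the form $e^\lambda$ is the highest matrix coefficient of the simple module $L(\lambda)$.

## 2. Hopf subalgebras

**2.1.** Let $H\subset\mathbf O$ be a Hopf subalgebra. We say that a module $M$ *belongs to* $H$ if $c(M)\subset H$. The class of these modules contains $k$ and is closed under direct sums, subquotients, tensor products and duals. Conversely, every such class comes from a unique $H$.

Let $X'\subset X$ be the group of weights of the modules belonging to $H$. Let $\mathcal N^\pm$ be the graded ideal of all $x\in\mathbf f$ such that $x^\pm$ acts as $0$ on these modules. Let $n_i\le\infty$ be the least $a>0$ with $\theta_i^{(a)}\notin\mathcal N^+$. By 1.2(c), $\mathcal N^-$ gives the same number. We call $(X',n)$ the *type* of $H$.

We agree that the only multiple of $\infty$ is $0$. A pair $(X',n)$ is *admissible* if for every $i$:

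(i) $n_i\in\{1,\infty\}$ or $\Phi_{n_i}(v_i^2)=0$ in $k$;

(ii) $n_ii'\in X'$ if $n_i<\infty$;

(iii) $\langle i,X'\rangle$ consists of multiples of $n_i$.

By (ii) and (iii), $I'=\{i;\,n_i<\infty\}$ is a union of connected components of $I$. We get a new root datum indexed by $I'$, with weight lattice $X'$, simple roots $n_ii'$, simple coroots $i/n_i$ and bilinear form $n_in_j\,i\cdot j$. Let $\dot{\mathbf U}',\mathbf O'$ be the algebras attached to it and to $v$.

**Theorem 2.2.** *Taking the type is a bijection from the set of Hopf subalgebras of $\mathbf O$ to the set of admissible pairs. The Hopf subalgebra of type $(X',n)$ is isomorphic to $\mathbf O'$.*

The proof occupies 2.3–2.8.

**2.3.** Let $p$ be the characteristic exponent of $k$ and let $1<n<\infty$. By the quantum Lucas formula, the following are equivalent:

- $\Phi_n(v_i^2)=0$;
- $n=\ell_ip^s$ for some $s\ge0$;
- $\begin{bmatrix}n\\ a\end{bmatrix}_i=0$ for $0<a<n$.

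When they hold, the Vandermonde identity gives, for $N\in\mathbf Z$,

$$\begin{bmatrix}nN\\ t\end{bmatrix}_i=0\ \text{ if } n\nmid t,\qquad \begin{bmatrix}nN+a\\ a\end{bmatrix}_i\ne0\ \text{ if }0\le a<n.\tag{a}$$

Let $H$ be of type $(X',n)$. Since its modules are closed under tensor products, we have

$$r(\mathcal N^+)\subset\mathcal N^+\otimes\mathbf f+\mathbf f\otimes\mathcal N^+.\tag{b}$$

We show:

(c) *$\theta_i^{(m)}\notin\mathcal N^\pm$ if and only if $n_i\mid m$. Moreover, $(X',n)$ is admissible.*

Assume that $n=n_i<\infty$. For $0<a<n$ we have $\theta_i^{(a)}\theta_i^{(n-a)}\in\mathcal N^+$, so $\begin{bmatrix}n\\ a\end{bmatrix}_i=0$. This proves (i). By (a), $\theta_i^{(nN+a)}$ is a multiple of $\theta_i^{(a)}\theta_i^{(nN)}$, so it lies in $\mathcal N^+$. By (b), no $\theta_i^{(nN)}$ lies in $\mathcal N^+$. This gives the first assertion, which is trivial if $n_i=\infty$.

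Condition (ii) is clear. On a module belonging to $H$, the operator $s''_i$ changes weights by multiples of $n_ii'$. This gives (iii).

**Lemma 2.4.** *The ideals $\mathcal N^\pm$ depend only on $(n_i)$.*

Using the involution $\omega$, we need only consider $\mathcal N=\mathcal N^+$. Let $x=\sum_{a\le m}\theta_i^{(a)}x_a\in\mathcal N$ with $x_a\in\mathbf f'_i$. The component of $r(x)$ in $\mathbf f_{mi}\otimes\mathbf f$ is $\theta_i^{(m)}\otimes x_m$. By 2.3(b),(c), either $n_i\nmid m$ or $x_m\in\mathcal N$. Induction on $m$ gives
$$\mathbf f/\mathcal N=\bigoplus_{n_i\mid a}\theta_i^{(a)}\otimes\mathbf f'_i/(\mathcal N\cap\mathbf f'_i).$$
There is a similar decomposition with $\mathbf f''_i$. By 1.2(c),(d), $T''_{i,1}$ carries $\mathcal N\cap\mathbf f'_i$ onto $\mathcal N\cap\mathbf f''_i$.

Let $\chi=\sum_\nu\dim(\mathbf f_\nu/\mathcal N_\nu)t^\nu$. We see that $(1-t^{n_ii})\chi$ is invariant under $s_i$. (The factor is $1$ if $n_i=\infty$.)

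These conditions and the constant term $1$ determine $\chi$. Indeed, let $\delta\ne0$ be the difference of two solutions, and let $\nu\neq0$ have minimal height in the support of $\delta$. Since $\nu\cdot\nu>0$, we have $\langle i,\nu\rangle>0$ for some $i$. Then $\nu$ is in the support of $(1-t^{n_ii})\delta$ and $s_i\nu$ is not, a contradiction.

Now let $H_1,H_2$ have the same $(n_i)$. By 1.1(a), so does the Hopf subalgebra $H_3$ which they generate. The ideal $\mathcal N$ of $H_3$ is contained in those of $H_1$ and $H_2$, and has the same series $\chi$. Hence the three ideals coincide. The lemma is proved.

**Lemma 2.5.** *Let $C^\pm\subset\mathbf o$ be the annihilator of $\mathcal N^\pm$, and let $\mathcal B_H=C^-\otimes k[X']\otimes C^+$. Then $H\subset\mathcal B_H$. For any $f\in\mathcal B_H$ there exists $\mu$ such that $e^\mu\in H$ and $e^\mu f\in H$.*

The inclusion is clear. Let $\Xi=\{\lambda;\,e^\lambda\in H\}$; this is a monoid. Let $X_1$ be the group it generates. Let $C_1^-$ be the span of the homogeneous $\xi$ such that $[\xi,\lambda,1]\in H$ for some $\lambda\in\Xi$, and define $C_1^+$ similarly. By 1.3(a), any element of $\mathcal B_1=C_1^-\otimes k[X_1]\otimes C_1^+$ is carried into $H$ by some $e^\mu$ with $\mu\in\Xi$.

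We show that $H\subset\mathcal B_1$. Let $f\in H\cap\mathbf O_{\zeta,\zeta'}$ be nonzero. Write $f=\sum f_\lambda$ with $f_\lambda\in\mathbf o_{\lambda-\zeta}\otimes e^\lambda\otimes\mathbf o_{\lambda-\zeta'}$. We argue by induction on the number of nonzero terms.

Take $\lambda$ maximal with $f_\lambda\ne0$. For $x'\in\mathbf f_{\lambda-\zeta'}$, the translate $u\mapsto f(ux'^+)$ lies in $H$. By maximality it equals $[\xi,\lambda,1]$, where $\xi$ is the contraction of $f_\lambda$ with $x'$. Translating on the other side, and on both sides, we find that $\lambda\in\Xi$ and $f_\lambda\in\mathcal B_1$. The induction hypothesis now applies to $e^\mu(f-f_\lambda)\in H$ for a suitable $\mu\in\Xi$.

Thus $H\subset\mathcal B_1$. Evaluating on $1_\lambda$, $x^-1_\lambda$ and $1_\lambda x^+$, we obtain $X'\subset X_1$ and $C^\pm\subset C_1^\pm$. The lemma is proved.

**2.6.** We show that $H$ is determined by its type. Let $H_1,H_2$ have the same type, and let $M$ belong to $H_2$. By 2.4 and 2.5 there is $\mu$ with $e^\mu\in H_1$ and $e^\mu c(M)\subset H_1$.

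The translates of $e^\mu$ span $c(L)$, where $L=L(\mu)$, so $L$ belongs to $H_1$. Let $\eta\in L$ be a highest vector and $\eta^*$ the corresponding coordinate. Then $\eta\otimes M$ generates $L\otimes M$, and $\eta^*\otimes M^*$ generates its dual. Hence the translates of $e^\mu c(M)$ span $c(L\otimes M)$, and $L\otimes M$ belongs to $H_1$. So does $M$, being a quotient of $L^*\otimes L\otimes M$. By symmetry, $H_1=H_2$.

**2.7.** Let $(X',n)$ be admissible. Consider the modules with weights in $X'$ on which $E_i^{(a)}=F_i^{(a)}=0$ whenever $n_i\nmid a$. They define a Hopf subalgebra $H$. We show:

(a) *If $\lambda\in X'$ is dominant, then $L(\lambda)$ belongs to $H$.*

Call $\lambda-\sum c_ii'$ *good* if $n_i\mid c_i$ for all $i$. It is enough to show that all weights of $L(\lambda)$ are good. Otherwise, let $\mu$ be a maximal weight which is not good. Its weight space is spanned by vectors $F_j^{(b)}m$, where $m$ has a good weight $\zeta$ and $n_j\nmid b$.

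Consider $E_i^{(a)}F_j^{(b)}m$ with $a>0$. By maximality it vanishes unless $i=j$ and $n_i\mid a-b$. In that case expand it by 1.2(a). A term can be nonzero only if $n_i\mid a-t$. But then $n_i\nmid t$, and the binomial coefficient vanishes by 2.3(a). Thus all $E_i^{(a)}$ kill the $\mu$-weight space. This contradicts simplicity and proves (a).

The dominant elements generate $X'$, so the group of weights of $H$ is $X'$. Let $i\in I'$. We apply (a) to the simply connected root datum and to $n_i$ times the $i$-th fundamental weight. We get a module $L$ on which $E_i^{(n_i)}\ne0$. The weights of $L\otimes L^*$ lie in $\sum_{j\in I'}\mathbf Zn_jj'$. Hence it is a module for our root datum, it belongs to $H$, and $E_i^{(n_i)}\ne0$ on it. Thus $H$ has type $(X',n)$.

**2.8.** It remains to show that there is a homomorphism $\dot{\mathbf U}\to\dot{\mathbf U}'$ with
$$E_i^{(a)}1_\lambda\mapsto E_i^{(a/n_i)}1_\lambda,\qquad F_i^{(a)}1_\lambda\mapsto F_i^{(a/n_i)}1_\lambda,$$
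the right sides being $0$ unless $\lambda\in X'$ and $n_i\mid a$. Such a map is surjective, and it respects $\Delta$ by 1.1(a). Its transpose therefore identifies $\mathbf O'$ with a Hopf subalgebra of type $(X',n)$.

First let $k=\mathbf Q(\zeta)$ with $v=\zeta$ a root of $1$, and let $n_i=\ell_i$. Apart from a few small orders this is [L1, 35.1.9]. The following argument covers all orders.

Put $v'_i=v_i^{n_i^2}=\pm1$. On a module belonging to $H$, the operators $e_i=E_i^{(n_i)}$, $f_i=F_i^{(n_i)}$ satisfy the commutation relations of $\dot{\mathbf U}'$, and their divided powers are $E_i^{(an_i)}$, $F_i^{(an_i)}$. This follows from 1.2(a) and [L1, 34.1.2]. A change of signs [L1, 33.2] reduces us to the case of Lie algebras in characteristic $0$. There the Serre relations follow from finite dimensionality, and the simple modules separate the elements of $\dot{\mathbf U}'$. By 2.7(a), all simple modules of $\dot{\mathbf U}'$ arise in this way. Hence the homomorphism exists. It is defined over $\mathbf Z[\zeta]$, so it can be specialized.

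The general map is a composition of such specializations. To see this, note that passing to a sublattice and discarding components present no difficulty, and that we may treat one component at a time. Take a component with some $1<n_i<\infty$, and rescale so that $v_i=v$ for short $i$. Let $d\in\{1,2,3\}$ be the ratio of the squared root lengths. By (ii) and (iii), $n_i$ depends only on the length of $i$, and
$$n_{\rm long}\mid n_{\rm short}\mid d\,n_{\rm long}.$$

If $v^2\ne1$, these relations and (i) give $\ell_i\mid n_i$ for all $i$. We specialize from a $\zeta$ of the same order as $v$. This divides $n_i$ by $\ell_i$ and brings us to the case $v^2=1$.

If $v^2=1$, the $n_i$ are powers of $p$. Unless they all equal $1$, we specialize from a $\zeta$ such that $\zeta^2$ has order $p$. This divides every $n_i$ by $p$, except that $n_{\rm long}$ is unchanged when $d=p$. We conclude by induction. Theorem 2.2 is proved.

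**Corollary 2.9.** *The coefficients of a module $M$ and of its dual generate the algebra $\mathbf O$ if and only if the weights of $M$ generate $X$ and no $E_i$ acts as $0$ on $M$.*

## 3. Standard subgroups

**3.1.** From now on we assume:

(∗) *$v_i^4\ne1$ for all $i$, and the elements $K_i$ $(i\in I)$ are distinct.*

The first condition gives $\ell_i\ge3$ and $\ell_i>-\langle i,j'\rangle$ for $i\ne j$.

Given the first condition, evaluation on the simple roots shows that $K_i=K_j$ with $i\ne j$ occurs only in the following case: $\{i,j\}$ is a component of type $A_2$, $v_i^3=1$, and $\langle i-j,X\rangle\subset3\mathbf Z$. Thus (∗) is the hypothesis of (II).

**3.2.** Let $J\subset\mathbf O$ be a Hopf ideal and let $D\subset\hat{\mathbf U}$ be its annihilator. A subspace $N$ of a module $W$ is *stable* if $DN\subset N$, that is, if it is a comodule over $\mathbf O/J$. Tensor products of stable subspaces are stable, and so are their annihilators in dual modules. We put $K=K_{2\rho}$. We shall need four remarks.

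(a) *An element $x\in\hat{\mathbf U}$ which preserves all stable subspaces lies in $D$.*

Indeed, $\mathbf O$ is a union of modules $W$ under $(x\cdot f)(u)=f(ux)$. Each $W\cap J$ is stable, and $x(f)=(x\cdot f)(1)$.

(b) *If $N$ is stable, then $KN$ is stable.*

Indeed, $K^{-1}DK=S^2(D)=D$.

(c) *If $\phi:N\otimes V\to Q$ is a morphism of finite dimensional $\mathbf O/J$-comodules, then $\{m\in V;\ \phi(N\otimes m)=0\}$ is a subcomodule.*

Indeed, it is the kernel of the adjoint morphism $V\to N^\vee\otimes Q$, where $N^\vee$ is the appropriate dual of $N$.

(d) *If $g\in\mathrm{Hom}(X,k^*)$ and $E_ig\in D$, then $g,K_i,E_i\in D$.*

Indeed, $\Delta(E_ig)=E_ig\otimes g+K_ig\otimes E_ig$ vanishes on $\mathbf O\otimes J+J\otimes\mathbf O$. So $g,K_ig\in D$, and also $g^{-1}=S(g)\in D$.

**3.3.** For $I_+,I_-\subset I$, let $\dot{\mathbf U}_L$ be the subalgebra spanned by the $x^-1_\lambda x'^+$ with $|x|\in\mathbf N[I_-]$ and $|x'|\in\mathbf N[I_+]$. Its annihilator $J_L\subset\mathbf O$ is a Hopf ideal. We call $\mathbf O_L=\mathbf O/J_L$ the *standard subgroup* attached to $(I_+,I_-)$.

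**Theorem 3.4.** *Let $J,D$ be as in 3.2. Let $I_+=\{i;\,E_i\in D\}$ and $I_-=\{i;\,F_i\in D\}$. Then $J\supset J_L$.*

The proof is completed in 3.9. For $\nu\in\mathbf Z[I]$ we put $\deg\nu=\sum_{i\notin I_+}\nu_i$.

**3.5.** Let $V=L(2\rho)$, with lowest vector $m_0$. Let $V_\nu$ be its weight space of weight $\nu-2\rho$, and let $V_{\le d}=\sum_{\deg\nu\le d}V_\nu$. As for restricted modules in the classical theory, we have:

(a) *$V$ is spanned by the vectors $E_{j_1}\cdots E_{j_s}m_0$.*

(b) *For any nonzero $m\in V_\nu$, some $F_{j_1}\cdots F_{j_s}m$ is a nonzero multiple of $m_0$.*

To prove (a), we check by induction on $s$ that $E_i^{(n)}$ maps the given vectors into their span. For $s=0$, use $E_i^{(n)}m_0=0$ for $n\ge3$, and $\ell_i\ge3$. The induction step follows from 1.2(b) and $\ell_i>-\langle i,j'\rangle$. Statement (b) is the analogue of (a) for the simple module $V^*$ and the $F_j$.

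**3.6.** Let
$$\Theta=1-\sum_j(v_j-v_j^{-1})F_j\otimes E_j+\cdots$$
be the quasi-$R$-matrix. Its terms lie in the spaces $\mathbf f_\nu^-\otimes\mathbf f_\nu^+$. For any module $W$ we have a morphism of modules
$$\mathcal R:W\otimes V\to V\otimes W,\qquad w\otimes m\mapsto\Theta(m\otimes KK_\nu^{-1}w)\quad(m\in V_\nu);$$
see [L1, 32.1.5], [L2, 1.6].

Following [FRT], for $\xi\in V^*$ and $m\in V$ let $x(\xi,m)\in\hat{\mathbf U}$ be the element acting by $w\mapsto K^{-1}(\xi\otimes1)\mathcal R(w\otimes m)$. For $m\in V_\nu$ we have

$$x(\xi,m)=\Big(\xi(m)+\sum_jc_j\,\xi(F_jm)E_j+\cdots\Big)K_\nu^{-1},\qquad c_j\in k^*.\tag{a}$$

The hexagon identity [L1, 32.2] gives $\Delta x(\xi,m)=\sum_ax(\xi,b_a)\otimes x(b_a^*,m)$, where $(b_a)$ is a basis of $V$. Hence the formula $\xi(f\star m)=x(\xi,m)(f)$ makes $V$ a left module over the algebra $\mathbf O$. For the dual canonical basis elements $1_\lambda^*$ and $(\theta_j^+1_0)^*$, formula (a) gives

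$$1_\lambda^*\star m=K_\nu(\lambda)^{-1}m,\qquad(\theta_j^+1_0)^*\star m=c_jF_jm\qquad(m\in V_\nu).\tag{b}$$

**Lemma 3.7.** *$V_{\le0}$ is stable.*

Let $V'=\{m\in V;\ J\star m=0\}$. By 3.2(a), $m\in V'$ if and only if $\mathcal R(N\otimes m)\subset V\otimes KN$ for all stable $N\subset W$. By 3.2(b),(c), $V'$ is stable. We show that $V'=V_{\le0}$.

Since $x(\xi,m_0)=\xi(m_0)1$, we have $m_0\in V'$. By 3.5(a) and the definition of $I_+$, it follows that $V_{\le0}\subset V'$.

Since $J$ is an ideal, $V'$ is also an $\mathbf O$-submodule. By 3.6(b) it is preserved by all $F_j$. For the same reason it is spanned by *pure* vectors, by which we mean vectors $\sum m_\nu$ such that $K_\nu$ is the same for all $\nu$ with $m_\nu\ne0$.

Assume that $V'\ne V_{\le0}$. Then $V'$ contains a nonzero pure vector with no component in $V_{\le0}$. Apply 3.5(b) to one of its components of maximal height. The resulting word involves some $i\notin I_+$. Apply to our vector the letters which act before this $i$. We obtain a pure $m\in V'$ with a component $m_\nu$ of maximal height such that $F_im_\nu\ne0$.

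Choose $\xi$ supported on $V_{\nu-i}$ with $\xi(F_im_\nu)=1$. By maximality of the height, only the components $m_{\nu-i}$ and $m_{\nu-i+j}$ $(j\in I)$ can contribute to $x(\xi,m)$. By purity and (∗), all of these vanish except $m_\nu$. Hence
$$c_iE_iK_\nu^{-1}=x(\xi,m)\in D.$$
By 3.2(d), $i\in I_+$. This contradiction proves the lemma.

**Lemma 3.8.** *$V_{\le d}$ is stable for every $d\ge0$.*

Let $N=V_{\le0}$, and assume that $V_{\le d}$ is stable. By 3.2(c), the space
$$V''=\{m\in V;\ \mathcal R(N\otimes m)\subset V\otimes N+V_{\le d}\otimes V\}$$
is stable. The same argument applies to the standard subgroup attached to $(I_+,I)$. Hence $V''$ is graded and is preserved by all $F_j$. From the form of $\Theta$ we see that $V_{\le d+1}\subset V''$.

If this inclusion is strict, then by 3.5(b) there are $m\in V''\cap V_\nu$ and $i\notin I_+$ with $\deg\nu\ge d+2$ and $F_im\ne0$. One weight component of $\mathcal R(m_0\otimes m)$ is then a nonzero multiple of $F_im\otimes E_im_0$. Here $F_im\notin V_{\le d}$. Also $E_im_0\notin N$, since $v_i+v_i^{-1}\ne0$. This contradicts $m\in V''$. The lemma is proved.

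**3.9.** We prove Theorem 3.4. Consider the modules $W$ with weights in $\mathbf Z[I]$ such that, for every $d$, the sum of the weight spaces of degree $\le d$ is stable. They form a class as in 2.1, which contains $V$ by 3.8. Its type is therefore $(\mathbf Z[I],(1))$. By Theorem 2.2 it consists of all modules with weights in $\mathbf Z[I]$.

For dominant $\mu$, let $N^+_\mu\subset{}^\omega\Lambda_\mu$ be the sum of the weight spaces with weights in $-\mu+\mathbf N[I_+]$. We have shown that $N^+_{2n\rho}$ is stable for all $n\geq0$. Given $\mu$, choose $n$ such that $\mu'=2n\rho-\mu$ is dominant. Then $N^+_\mu$ is the image of $N^+_{2n\rho}\otimes({}^\omega\Lambda_{\mu'})^\vee$ under the adjoint of the morphism in 1.2(e). Hence $N_\mu^+$ is stable.

Applying this to the Hopf ideal $\omega(J)$, we see that the sum $N^-_\lambda\subset\Lambda_\lambda$ of the weight spaces with weights in $\lambda-\mathbf N[I_-]$ is stable.

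Now $J_L$ is spanned by elements $f$ with a single right weight. Write such an $f$ as $f(u)=\phi(u(\xi_{-\mu}\otimes\eta_\lambda))$. Acting first by the $x^-$ and then by the $x'^+$, we see that $\dot{\mathbf U}_L(\xi_{-\mu}\otimes\eta_\lambda)$ contains $N^+_\mu\otimes N^-_\lambda$. So $\phi$ vanishes on this subspace, which is stable and contains $\xi_{-\mu}\otimes\eta_\lambda$. Hence $f(D)=0$ and $f\in J$. The theorem is proved.

## 4. The group $L^\flat$

**4.1.** We keep the assumption (∗). Fix $I_+,I_-\subset I$ and put $I_0=I_+\cup I_-$. Let $\Sigma$ be the group generated by the $K_i$, $i\in I_0$.

Assume first that $v$ is a root of $1$. We set
$$\alpha_i=\ell_ii',\qquad Z=\{z\in\Sigma;\ z(\alpha_i)=1\ \forall i\in I_0\},\qquad X^\flat=\{\lambda\in X;\ z(\lambda)=1\ \forall z\in Z\}.$$
Since $K_j(\alpha_i)=v_i^{\ell_i\langle i,j'\rangle}=\pm1$, we have $K_j^2\in Z$ for $j\in I_0$. Hence $X^\flat$, the roots $\alpha_i$ and the coroots $i/\ell_i$ $(i\in I_0)$ form a root datum. Let $G^\flat$ be the ordinary split reductive group over $k$ with this root datum. Its torus contains $\bar\Sigma=\Sigma/Z$.

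Let $L^\flat\subset G^\flat$ be the subgroup generated by the torus and the root subgroups of $\alpha_i$ $(i\in I_+)$ and $-\alpha_j$ $(j\in I_-)$. For $\mu\in X$, let $\tau_\mu$ be the automorphism which fixes the torus and multiplies the parameters of the root subgroups of $\pm\alpha_i$ by the sign $v_i^{\ell_i\langle i,\mu\rangle}$. If $v$ has odd order, then $\bar\Sigma$ and all $\tau_\mu$ are trivial.

If $v$ is not a root of $1$, let $L^\flat$ be the torus with character group $X^\flat=\{\lambda\in X;\ \langle i,\lambda\rangle=0\ \forall i\in I_0\}$. In this case $\bar\Sigma$ and the $\tau_\mu$ are taken to be trivial.

**Theorem 4.2.** *The Hopf ideals of $\mathbf O$ are in bijection with the triples $(I_+,I_-,\Gamma)$, where $I_\pm\subset I$ and $\Gamma$ is a closed subgroup scheme of $L^\flat$ which contains $\bar\Sigma$ and is stable under all $\tau_\mu$.*

Let $\mathfrak u\subset\hat{\mathbf U}$ be the Hopf algebra generated by $\Sigma$, the $E_i$ $(i\in I_+)$ and the $F_j$ $(j\in I_-)$. By 3.2(d), its image under $\omega$, and Theorem 3.4, the Hopf ideals of $\mathbf O$ with given $I_\pm$ are the Hopf ideals of $\mathbf O_L$ which vanish on $\mathfrak u$. We must classify these. In 4.3–4.7, $v$ is a root of $1$.

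**4.3.** For an $\mathbf O_L$-comodule $M$, let $M^\flat$ be the space of vectors fixed by $Z$ and killed by the $E_i$ $(i\in I_+)$ and the $F_j$ $(j\in I_-)$. We show:

(a) *$M^\flat$ is a subcomodule.*

The space $M^\flat$ is graded. Let $m\in M^\flat$ and $i\in I_+$. If $\ell_i\nmid n$, then $E_i^{(n)}m=0$. If $\ell_i\mid n$, then $E_i^{(n)}m$ is fixed by $Z$. It is killed by the $E_j$ $(j\in I_+)$, by 1.2(b) and 3.1. It is killed by the $F_j$ $(j\in I_-)$, by 1.2(a) and the fact that $\ell_i\nmid n-1$. The operators $F_j^{(n)}$ are treated in the same way. This proves (a).

We apply (a) to $\mathbf O_L$ with the action of 3.2(a). We see that $\mathbf O^\flat=(\mathbf O_L)^\flat$ is the sum of the coefficient spaces of the comodules $M$ with $M=M^\flat$. Hence $\mathbf O^\flat$ is a Hopf subalgebra of $\mathbf O_L$.

If $f\in\mathbf O^\flat$ is nonzero with weights $(\lambda,\lambda')$, then $\lambda,\lambda'\in X^\flat$ and $\lambda-\lambda'\in\sum_{i\in I_0}\mathbf Z\alpha_i$. For $\mu\in X$ we define an automorphism of $\mathbf O^\flat$ by
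$$\tau_\mu(f)=K_{\lambda-\lambda'}(\mu)f=\pm f.$$

**4.4.** Let $\varphi:X\times X\to\mathbf Z$ be a function as in [L1, 32.1.3], so that for $\nu,\nu'\in\mathbf Z[I]$,
$$v^{\varphi(\lambda+\nu,\mu+\nu')-\varphi(\lambda,\mu)}=K_\nu(\mu)^{-1}K_{\nu'}(\lambda)^{-1}v^{-\nu\cdot\nu'}.$$
Let $M=M^\flat$ and let $W$ be any $\mathbf O_L$-comodule. Consider the map $M\otimes W\to W\otimes M$ given on vectors of weights $\lambda,\mu$ by $m\otimes w\mapsto v^{\varphi(\lambda,\mu)}w\otimes m$.

This map commutes with $\dot{\mathbf U}_L$. To check this from 1.1(a), note that the divided powers which act nontrivially on $M$ have exponent $a$ divisible by $\ell_i$, and that $v_i^{2a}=K_i(\lambda)^2=1$ for such $a$.

Passing to coefficients, we obtain

$$fg=K_{\lambda-\lambda'}(\mu')\,K_{\mu-\mu'}(\lambda)\,gf\tag{a}$$

for $f\in\mathbf O^\flat$ of weights $(\lambda,\lambda')$ and $g\in\mathbf O_L$ of weights $(\mu,\mu')$. Both scalars are signs.

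**4.5.** The character group $P$ of $\bar\Sigma$ is a vector space over $\mathbf F_2$, spanned by the restrictions of the $\alpha_i$. The form $K_\gamma(\gamma')=v^{\gamma\cdot\gamma'}$ on $\sum\mathbf Z\alpha_i$ is symmetric and depends only on the restriction of $\gamma'$ to $\Sigma$. It therefore descends to $P$. It is alternating, since $v_i^{2\ell_i^2}=1$.

Hence there is a bicharacter $\beta:P\times P\to\{\pm1\}$ which, viewed on $X^\flat$, satisfies

$$\beta(\gamma,\lambda)\beta(\lambda,\gamma)=K_\gamma(\lambda)\qquad\Big(\gamma\in\sum\mathbf Z\alpha_i,\ \lambda\in X^\flat\Big).\tag{a}$$

For $f,g\in\mathbf O^\flat$ of weights $(\lambda,\lambda')$ and $(\mu,\mu')$, put
$$f*g=\beta(\lambda,\mu)\beta(\lambda',\mu')fg.$$
This is a cocycle twist, so $(\mathbf O^\flat,*)$ is a Hopf algebra with the same coproduct. By 4.4(a) it is commutative. Let $\mathcal L$ be the corresponding affine group scheme.

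A Hopf ideal vanishing on $\Sigma$, for either product, is graded by $P\times P$. It is therefore a Hopf ideal for both products. Hence:

(b) *The Hopf ideals of $\mathbf O^\flat$ vanishing on $\Sigma$ correspond to the closed subgroup schemes of $\mathcal L$ containing the image of $\Sigma$.*

**Proposition 4.6.** *The maps $J\mapsto J\cap\mathbf O^\flat$ and $J^\flat\mapsto\mathbf O_LJ^\flat$ are inverse bijections between the Hopf ideals of $\mathbf O_L$ vanishing on $\mathfrak u$ and the Hopf ideals of $\mathbf O^\flat$ which vanish on $\Sigma$ and are stable under all $\tau_\mu$.*

The Hopf algebra $\mathfrak u$ is finite dimensional, being contained in the small quantum group [L1, Ch. 36]. Let $\Lambda\in\mathfrak u$ be a nonzero left integral. Let $C\subset\mathbf O^\flat$ be the algebra of $\mathfrak u$-invariants of $\mathbf O_L$; it consists of the $\Sigma$-invariants of $\mathbf O^\flat$. The map $f\mapsto\Lambda\cdot f$ is a $C$-bimodule map $\mathbf O_L\to C$.

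The form $\Lambda(ab)$ on $\mathfrak u^*$ is nondegenerate. So there is $h\in\mathbf O_L$ with $\Lambda(hf)=f(1)$ for all $f$. As in [KT], we then have

$$f=\sum S(h_{(1)})\,\big(\Lambda\cdot(h_{(2)}f)\big).\tag{a}$$

Thus any $\mathfrak u$-stable ideal of $\mathbf O_L$ is generated, as a left ideal, by its intersection with $C$. The same argument, with the image of $k[\Sigma]$ in place of $\mathfrak u$, gives the same conclusion for $\Sigma$-stable ideals of $\mathbf O^\flat$.

Let $J$ be as in the proposition and let $J^\flat=J\cap\mathbf O^\flat$. Then $J^\flat$ is a Hopf ideal vanishing on $\Sigma$, and $J=\mathbf O_LJ^\flat$ by (a).

Let $f\in J^\flat$ be homogeneous for $P\times P$. By 4.4(a), $\tau_\mu(f)g=\pm gf\in J$ for every homogeneous $g$ of right weight $\mu$. These $g$ generate the unit right ideal, because $\sum_ac_{ab}S^{-1}(c_{ba})=1$ for the matrix $(c_{ab})$ of any module. Hence $\tau_\mu(f)\in J^\flat$.

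Conversely, let $J^\flat$ be as in the proposition. By 4.4(a), $J=\mathbf O_LJ^\flat$ is two-sided. It is then a Hopf ideal, and it vanishes on $\mathfrak u$. It remains to show that $J\cap\mathbf O^\flat=J^\flat$.

Let $\mathfrak t=\Lambda\cdot\mathbf O_L$. This is an ideal of $C$, graded by left weights. By (a) with $f=1$, there are homogeneous $t_1,\dots,t_s\in\mathfrak t$ with $\sum\mathbf O_Lt_j=\mathbf O_L$. Applying $\Lambda$, we get $\mathfrak t=\sum\mathfrak t\,t_j$. So $\mathfrak t$ is a finitely generated idempotent ideal of the commutative ring $(C,*)$.

Hence $\mathfrak t*(1-e)=0$ for some $e\in\mathfrak t$, which we may take of left weight $0$. Then $\mathfrak t(1-e)=0$. Since $\mathbf O_L\mathfrak t=\mathbf O_L$, we have $e=1$.

Choose $y$ with $\Lambda\cdot y=1$. The map $f\mapsto\Lambda\cdot(yf)$ is a projection $\mathbf O_L\to C$ of right $C$-modules. Put $\mathfrak j=J^\flat\cap C$. We have $J^\flat=\mathbf O^\flat\mathfrak j$, so $J=\mathbf O_L\mathfrak j$. The projection gives $J\cap C=\mathfrak j$. Hence $J\cap\mathbf O^\flat=\mathbf O^\flat\mathfrak j=J^\flat$. The proposition is proved.

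**4.7.** We show that $\mathcal L=L^\flat$.

Assume first that $I_+=I_-=I_0$. By Theorem 2.2, $\mathbf O_L$ is the whole Hopf algebra of the root datum $(Y,X,I_0)$. By 2.7, $\mathbf O^\flat$ is its Hopf subalgebra of type $(X^\flat,(\ell_i))$. So $\mathbf O^\flat$ is attached to the root datum of $G^\flat$, with parameters $v'_i=v_i^{\ell_i^2}=\pm1$.

Replace the generators $e_i1_\lambda$, $f_i1_\lambda$ of 2.8 by
$$\beta(\alpha_i,\lambda)\,e_i1_\lambda,\qquad v'_i\,\beta(\alpha_i,\alpha_i)\,\beta(\lambda,\alpha_i)\,f_i1_\lambda.$$
By 4.5(a), $\beta(\alpha_i,\lambda)\beta(\lambda,\alpha_i)=(v'_i)^{\langle i,\lambda\rangle/\ell_i}$. The Gaussian binomial coefficients at $v'_i$ are $(v'_i)^{a(n-a)}\binom na$. It follows that the new generators satisfy the commutation and Serre relations for $v=1$, and that they are primitive for the coproduct dual to $*$.

This is a change of signs, defined over $\mathbf Z$ (take all signs equal to $1$ if $p=2$). It identifies $(\mathbf O^\flat,*)$ with the Hopf algebra at $v=1$. By [L2, 4.11], $\mathcal L=G^\flat$, and the two definitions of $\tau_\mu$ agree.

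In general, restriction gives a homomorphism $\mathcal L\to G^\flat$ whose image is $L^\flat$. We must show that its kernel is trivial. Let $\mathfrak u_0$ be the algebra $\mathfrak u$ attached to $(I_0,I_0)$. By 4.6, applied to $(I_0,I_0)$, the inverse image of $\bar\Sigma$ in $\mathcal L$ corresponds to the Hopf ideal of $\mathbf O_L$ with annihilator $\mathfrak u_0\cap J_L^\perp$.

This annihilator is $\mathfrak u$. Indeed, suppose that $\xi,\xi'\in\mathbf o$ are homogeneous, with $|\xi|\notin\mathbf N[I_-]$ or $|\xi'|\notin\mathbf N[I_+]$. For sufficiently dominant $\lambda$, the function $[\xi,\lambda,\xi']$ lies in $\mathbf O$ by 2.5, and hence in $J_L$. These functions detect all the terms in the triangular decomposition of $\mathfrak u_0$ which are not in $\mathfrak u$.

By 4.6 again, the inverse image of $\bar\Sigma$ is the image of $\Sigma$ in $\mathcal L$. This image maps injectively to $G^\flat$. So the kernel is trivial and $\mathcal L=L^\flat$. With 4.5(b) and 4.6, this proves Theorem 4.2 when $v$ is a root of $1$.

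**4.8.** Assume that $v$ is not a root of $1$. Every $\lambda\in X^\flat$ is a difference of dominant elements of $X^\flat$, and so defines a grouplike element $e^\lambda\in\mathbf O_L$. By 1.1(a) it is central. Considering weights, we see that $\mathbf O_L$ is free over $k[X^\flat]$.

Let $\bar{\mathbf O}$ be the quotient of $\mathbf O_L$ by all $e^\lambda-1$. Since $\mathbf Z[I_0]\cap X^\flat=0$, each $\Sigma\times\Sigma$-weight space of $\bar{\mathbf O}$ is the isomorphic image of a single $X\times X$-weight space of $\mathbf O_L$. Also $\dot{\mathbf U}_L=\sum_\lambda\mathfrak u1_\lambda$. Hence $\mathfrak u$ separates the elements of $\bar{\mathbf O}$.

It follows that a Hopf ideal $J$ of $\mathbf O_L$ vanishing on $\mathfrak u$ maps to $0$ in $\bar{\mathbf O}$, and so is an $\bar{\mathbf O}$-subcomodule. We now use faithfully flat descent [Ta], [Sc]: if a Hopf algebra with bijective antipode is faithfully flat over a central Hopf subalgebra, then an ideal which is a comodule over the quotient is generated by its intersection with that subalgebra. Thus $J\mapsto J\cap k[X^\flat]$ is a bijection onto the Hopf ideals of $k[X^\flat]$. Theorem 4.2 is proved.

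**4.9.** Take the root datum of $SL_2$ and $I_+=I_-=I$. If $v$ has odd order, we obtain one subgroup for each closed subgroup scheme of $SL_2$. If $v$ has even order $\ge6$, we obtain one for each closed subgroup scheme of $PGL_2$ normalized by $\mathrm{diag}(1,-1)$.

The assumption (∗) cannot be dropped from Theorem 3.4. For $v=1$ this is clear. For $PGL_2$ with $v_i^2=-1$, consider the Hopf algebra generated by $K_i$ and $E_i+K_iF_i$. For $PGL_3$ with $v_i$ of order $3$, consider the one generated by $K_1=K_2$ and $E_1+E_2$. In both cases the annihilator in $\mathbf O$ is a Hopf ideal with $I_+=I_-=\emptyset$ which does not contain $J_L$.

## References

[AG] N. Andruskiewitsch and G. A. García, *Quantum subgroups of a simple quantum group at roots of one*, Compos. Math. **145** (2009), 476–500.

[BNY] J. Bichon, S. Neshveyev and M. Yamashita, *Graded twisting of categories and quantum groups by group actions*, Ann. Inst. Fourier **66** (2016), 2299–2338.

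[C] C. Chevalley, *Classification des groupes de Lie algébriques*, Séminaire 1956–58, Paris, 1958.

[FRT] L. D. Faddeev, N. Yu. Reshetikhin and L. A. Takhtajan, *Quantization of Lie groups and Lie algebras*, Leningrad Math. J. **1** (1990), 193–225.

[Jo] A. Joseph, *Quantum groups and their primitive ideals*, Springer, 1995.

[KT] H. F. Kreimer and M. Takeuchi, *Hopf algebras and Galois extensions of an algebra*, Indiana Univ. Math. J. **30** (1981), 675–692.

[Le] S. Lentner, *A Frobenius homomorphism for Lusztig's quantum groups for arbitrary roots of unity*, Commun. Contemp. Math. **18** (2016).

[L1] G. Lusztig, *Introduction to quantum groups*, Progress in Math. 110, Birkhäuser, 1993.

[L2] G. Lusztig, *Study of a $\mathbf Z$-form of the coordinate ring of a reductive group*, J. Amer. Math. Soc. **22** (2009), 739–769.

[Mu] E. Müller, *Finite subgroups of the quantum general linear group*, Proc. London Math. Soc. **81** (2000), 190–210.

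[Ne] C. Negron, *Quantum Frobenius and modularity for quantum groups at arbitrary roots of 1*, preprint, 2023.

[Po] P. Podleś, *Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups*, Comm. Math. Phys. **170** (1995), 1–20.

[Sc] H.-J. Schneider, *Principal homogeneous spaces for arbitrary Hopf algebras*, Israel J. Math. **72** (1990), 167–195.

[Ta] M. Takeuchi, *Relative Hopf modules—equivalences and freeness criteria*, J. Algebra **60** (1979), 452–471.
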